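# The dual of the Coulter–Matthews bent functions from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Zhang and Shao found a formula for the dual of the Coulter–Matthews bent function $\mathrm{Tr}(ax^{(3^k+1)/2})$. We prove it using the binomial theorem, a parity argument on an $n$-cycle, and Parseval's identity. The proof needs neither Gauss sums nor Stickelberger's theorem, and it does not assume that the function is bent. The same parity argument gives the dual for all $n$ and $k$ as a single trace, computed by a three-term recurrence. Both trinomial formulas of Hu, Zhang and Shao follow by substitution.

## 1. Statement and earlier work

Let $n\ge2$, let $k\ge1$ be odd with $\gcd(n,k)=1$, and put
$$q=3^n,\qquad d=\frac{3^k+1}{2},\qquad \omega=e^{2\pi i/3}.$$
Since $k$ is odd, $d\equiv2\pmod4$. Let $\mathrm{Tr}:\mathbb F_q\to\mathbb F_3$ be the trace and $\eta$ the quadratic character of $\mathbb F_q$. Fix $a\in\mathbb F_q^*$ and set
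$$S(\lambda)=\sum_{x\in\mathbb F_q}\omega^{\mathrm{Tr}(ax^d+\lambda x)}\qquad(\lambda\in\mathbb F_q).$$
If the least nonnegative residue of $j$ modulo $q-1$ has ternary digits $j_0,\dots,j_{n-1}$, write $\mathrm{wt}(j)=\sum j_v$ and $\sigma(j)=\prod j_v!$.

The main theorem of Hu, Zhang and Shao is the following.

**Theorem 1** ([8, Theorem 4]). *For every $\lambda\in\mathbb F_q$,*
$$S(\lambda)=(-1)^{n+1}\eta(a)\,i^n\,3^{n/2}\,\omega^{g(\lambda)},$$
*where $g(0)=0$ and, for $\lambda\ne0$,*
$$g(\lambda)=\eta(a)\sum_{\substack{0\le j<q-1\\ \mathrm{wt}(j)+\mathrm{wt}(-jd)=n+1}}\sigma(j)\,\sigma(-jd)\left(\frac a{\lambda^d}\right)^j\ \in\mathbb F_3. \tag{1}$$

Thus $\mathrm{Tr}(ax^d)$ is weakly regular bent with dual $g$, and it is regular when $(-1)^{n+1}\eta(a)i^n=1$. The hypothesis $n\ge2$ is implicit in [8] and is necessary: for $n=1$ the sum in (1) is empty, while the dual is $-\lambda^2/a$.

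**Earlier work.** Coulter and Matthews [2] proved that $x^d$ is planar, which is equivalent to $|S(\lambda)|^2=q$ for all $a\neq0$ and all $\lambda$. Helleseth, Hollmann, Kholosha, Wang and Xiang [5] deduced weak regularity from results of Feng and Luo [3].

The only proof of (1) that I know is the one in [8]. It uses:

- the Coulter–Matthews theorem;
- an expansion of $S(\lambda)$ in Gauss sums, and Stickelberger's congruence;
- the evaluation of the quadratic Gauss sum over $\mathbb F_q$, with its sign;
- a weight inequality, proved by a case analysis of ternary strings with five auxiliary lemmas.

Nine further lemmas in [8] turn (1) into a trinomial for two families of pairs $(n,k)$. Hu, Yang and Tang [7] start from Theorem 1 and extend that case analysis to all $(n,k)$. They obtain a sum of traces whose number of terms is a Fibonacci number.

**What is new.** Sections 2 and 3 prove Theorem 1 without using any of the four items above. We compute the power moments of a $3$-adic lift of $\mathrm{Tr}(ax^d+\lambda x)$. One short lemma on graphs shows that the moments of orders $1,\dots,n-1$ vanish exactly. The next two moments give the constant factor and the dual. The Coulter–Matthews theorem and weak regularity come out as consequences.

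Section 4 is not needed for Theorem 1. It replaces the digit classifications of [7, 8] by the observation that two vertices cut a cycle into two arcs. The result is a closed form of the expansion in [7] (Theorem 3), which contains both trinomials of [8] (Corollary 4).

**Borrowed ideas.** Reading the dual from a congruence comes from [4, 8], and [8] also exploits $2d=3^k+1$. Deducing ternary bentness from divisibility is Hou's idea [6]. Carrying to bound a digit sum is standard; see [1]. Expanding an additive character binomially in a lifted trace is also a known device; see, for example, [9]. No result of these papers is used below.

**The one fact we quote** is the basic description of unramified extensions [10, Ch. IV, §4]. Let $\zeta$ be a primitive $(q-1)$th root of unity over $\mathbb Q_3$, and let $R=\mathbb Z_3[\zeta]$. Then $R/3R\cong\mathbb F_q$, every $x\in\mathbb F_q$ has a unique lift $[x]\in\{0\}\cup\langle\zeta\rangle$, and $\zeta\mapsto\zeta^3$ generates the Galois group of $\mathbb Q_3(\zeta)/\mathbb Q_3$.

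## 2. A lemma on graphs

We will multiply monomials $x^{d3^v}$ and $x^{3^v}$, with $v\in\mathbb Z/n$. Since $d3^v=(3^v+3^{v+k})/2$, we draw the first as an edge $e_v$ joining $v$ and $v+k$, and the second as a loop at $v$. Because $\gcd(n,k)=1$, the edges $e_v$ form a single $n$-cycle, which we call *the cycle*. (For $n=2$ it consists of two distinct parallel edges.)

A *graph* $\Gamma$ consists of $j_v\ge0$ copies of $e_v$ and $m_v\ge0$ loops at $v$, for each $v\in\mathbb Z/n$. Put
$$j=\sum_{v=0}^{n-1}j_v3^v,\qquad m=\sum_{v=0}^{n-1}m_v3^v.$$
The *size* of $\Gamma$ is $|\Gamma|=\sum(j_v+m_v)$. Its *exponent* $E(\Gamma)$ is $dj+m$ modulo $q-1$. Call $\Gamma$ *balanced* if $E(\Gamma)\equiv0$. The cycle has exponent $d(q-1)/2$, so it is balanced because $d$ is even.

The degree of the vertex $v$ is $\delta_v=j_v+j_{v-k}+2m_v$. Since $2d=3^k+1$,
$$\sum_v\delta_v=2|\Gamma|,\qquad \sum_v\delta_v3^v\equiv2E(\Gamma)\pmod{q-1}. \tag{2}$$
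If all $j_v$ are even, then $dj=(3^k+1)\sum(j_v/2)3^v$, and so
$$E(\Gamma)\equiv\sum_v\frac{\delta_v}2\,3^v\pmod{q-1}. \tag{3}$$

**Lemma 2.**

*(a) The cycle is the only nonempty balanced graph of size at most $n$.*

*(b) In a balanced graph of size $n+1$, all $j_v$ and $m_v$ are at most $2$. Some vertex $u$ has degree $5$, the vertex $u+1$ has degree $1$, and all other vertices have degree $2$.*

*Proof.* A *carry* in a vector $(z_v)_{v\in\mathbb Z/n}$ of nonnegative integers subtracts $3$ from an entry $z_v\ge3$ and adds $1$ to $z_{v+1}$. It lowers $\sum z_v$ by $2$, preserves $\sum z_v3^v$ modulo $q-1$, and leaves the vector nonzero.

Let $\Gamma$ be nonempty and balanced, and carry in its degree vector as long as possible. By (2), the result is the $n$-digit ternary expansion of a positive multiple of $q-1$, so it is $(2,\dots,2)$. Hence exactly $|\Gamma|-n$ carries were made.

(a) If $|\Gamma|\le n$, it follows that $|\Gamma|=n$ and every degree is $2$. Then $j_v\equiv j_{v-k}\pmod2$ for all $v$, so all $j_v$ have the same parity. If they were even, (3) would give $E(\Gamma)\equiv(q-1)/2\not\equiv0$. So they are odd, and $|\Gamma|=n$ forces $\Gamma$ to be the cycle.

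(b) Exactly one carry was made, which gives the stated degrees. If some $j_v$ or $m_v$ were at least $3$, a carry in $(j_v)$ or $(m_v)$ would give a nonempty balanced graph of size $n-1$, contrary to (a). ∎

## 3. Proof of Theorem 1

**Step 1: moments.** For $x\in\mathbb F_q$ put
$$T(x)=\sum_{v=0}^{n-1}\Big([a]^{3^v}[x]^{d3^v}+[\lambda]^{3^v}[x]^{3^v}\Big).$$
This is fixed by $\zeta\mapsto\zeta^3$, so it lies in $\mathbb Z_3$. It reduces to $\mathrm{Tr}(ax^d+\lambda x)$ modulo $3$.

For $e\ge1$, the sum $\sum_x[x]^e$ is $q-1$ if $q-1$ divides $e$, and is $0$ otherwise. So for $r\ge1$ the multinomial theorem gives, with $0^0=1$,
$$\sum_x\frac{T(x)^r}{r!}=(q-1)C_r,\qquad C_r=\sum_{\substack{\Gamma\text{ balanced}\\|\Gamma|=r}}\frac{[a]^j[\lambda]^m}{\prod_vj_v!\,m_v!}. \tag{4}$$
By Lemma 2(a),
$$C_1=\dots=C_{n-1}=0,\qquad C_n=[a]^{(q-1)/2}=\eta(a). \tag{5}$$
By Lemma 2(b), the denominators in $C_{n+1}$ are powers of $2$. Hence $C_{n+1}\in R\cap\mathbb Q_3=\mathbb Z_3$, and we may define
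$$g(\lambda)=\eta(a)\,C_{n+1}\bmod3. \tag{6}$$

**Step 2: this $g$ is the function in the theorem.** In a balanced graph of size $n+1$, the $j_v$ and $m_v$ are the ternary digits of $j$ and $m$, by Lemma 2(b). Neither $j$ nor $m$ equals $q-1$, since $n+1<2n$. So $m$ is the least nonnegative residue of $-jd$, and these graphs correspond bijectively to the indices $j$ in (1). The denominator in (4) is $\sigma(j)\sigma(-jd)$, which is its own inverse modulo $3$. This gives (1) for $\lambda\ne0$.

For $g(0)=0$ we need $m\ne0$ in every term. The number $\gcd(d,q-1)$ divides $\gcd(3^{2k}-1,3^n-1)$, which divides $8$. As $d\equiv2\pmod 4$, we get $\gcd(d,q-1)=2$. So $m=0$ would force $j\in\{0,(q-1)/2\}$, and the size would be at most $n$.

**Step 3: the binomial theorem.** Put $\theta=\omega-1$, so that $\theta^2=-3\omega$ and $\theta\omega=-i\sqrt3$. In $\mathbb Z_3[\omega]$ we have
$$\omega^t\equiv\sum_{r=0}^{n+1}\binom tr\theta^r\pmod{\theta^{n+2}}$$
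for all integers $t\ge0$, and hence by continuity for all $t\in\mathbb Z_3$.

Put $t=T(x)$ and sum over $x$. The term $r=0$ contributes $q$, which is divisible by $\theta^{n+2}$ because $2n\ge n+2$. For $r\ge1$, the polynomial $\binom tr$ has no constant term, and
$$\binom tr=\frac{t^r}{r!}-\frac{r-1}2\cdot\frac{t^{r-1}}{(r-1)!}+\text{lower powers of }t.$$
By (4) and (5), only the powers $t^n$ and $t^{n+1}$ survive the summation. Since $q-1\equiv-1$ and $-\tfrac12\equiv1$ modulo $3$, we obtain
$$
\begin{aligned}
S(\lambda)&\equiv(q-1)\,\theta^n\Big(C_n+\theta\big(C_{n+1}-\tfrac n2C_n\big)\Big)\\
&\equiv-\eta(a)\,\theta^n\big(1+(g(\lambda)+n)\theta\big)\\
&\equiv-\eta(a)\,\theta^n\omega^{g(\lambda)+n}\pmod{\theta^{n+2}}.
\end{aligned}\tag{7}
$$

**Step 4: Parseval.** The two ends of (7) lie in $\mathbb Z[\omega]$, and $\mathbb Z[\omega]/(\theta^{n+2})=\mathbb Z_3[\omega]/(\theta^{n+2})$. Therefore
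$$S(\lambda)=-\eta(a)\,(-i\sqrt3)^n\,\omega^{g(\lambda)}\,U(\lambda),\qquad U(\lambda)\in1+3\mathbb Z[\omega].$$
Nonzero elements of $3\mathbb Z[\omega]$ have absolute value at least $3$, so either $U(\lambda)=1$ or $|U(\lambda)|\ge2$. Parseval's identity $\sum_\lambda|S(\lambda)|^2=q^2$ says that $|U(\lambda)|^2$ has mean $1$. Hence $U(\lambda)=1$ for every $\lambda$. ∎

## 4. The dual in closed form

Since $\gcd(k,2n)=1$ and $n\ge2$, there is a unique pair $(\kappa,\ell)$ with
$$\kappa\in\{k,-k\},\qquad0<\ell<n,\qquad\ell\kappa\equiv1\pmod{2n}.$$
For $z\in\mathbb F_q$ and any integer $u$, interpret $z^{3^u}$ by reading $u$ modulo $n$. Put
$$\lambda_s=\lambda^{3^{s\kappa}},\qquad b_s=\begin{cases}a^{3^{s\kappa}}&\text{if }\kappa=k,\\ a^{3^{(s+1)\kappa}}&\text{if }\kappa=-k,\end{cases}$$
and define
$$K_{\ell+1}=0,\qquad K_\ell=1,\qquad K_s=\lambda_sK_{s+1}-b_s^2K_{s+2}\quad(1\le s<\ell). \tag{8}$$

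**Theorem 3.** *For every $\lambda\in\mathbb F_q$,*
$$g(\lambda)=-\mathrm{Tr}\left(\frac{\lambda^2K_1+\lambda b_0^2K_2}{b_0b_1\cdots b_{\ell-1}}\right).$$

*Proof.* Call $a^j\lambda^m/\prod j_v!\,m_v!\in\mathbb F_q$ the *value* of a graph whose multiplicities are at most $2$. By (6), $\eta(a)g(\lambda)$ is the total value of the balanced graphs of size $n+1$. The rotation $v\mapsto v+1$ permutes these graphs and cubes their values. By Lemma 2(b), therefore,
$$g(\lambda)=\eta(a)\,\mathrm{Tr}(W),$$
where $W$ is the total value of the balanced graphs with $\delta_0=5$, $\delta_1=1$, and all other degrees $2$.

*The graphs with these degrees.* The vertices $0$ and $1$ cut the cycle into two arcs. Let $\Gamma$ have the stated degrees. Its edges $e_v$ of odd multiplicity form a subgraph of the cycle with odd degree exactly at $0$ and $1$, so they form one of the two arcs. Call that arc $B$ and the other one $A$.

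Then $\Gamma=B+D$, where $D$ consists of loops and double edges. The graph $D$ has degree $4$ at $0$, degree $2$ at each interior vertex of $A$, and degree $0$ elsewhere. Conversely, every such $B+D$ has the stated degrees.

*Which of them are balanced.* Write $A$ as the walk $0,h,2h,\dots,Lh$, where $h=\pm k$, $0<L<n$, and $Lh=1+cn$ for an integer $c$. By (3),
$$E(D)\equiv2+\sum_{0<s<L}3^{sh}\pmod{q-1}.$$
To compute $E(A)$, read powers of $3$ modulo $2(q-1)$, so that halves are defined modulo $q-1$. Since $q^2\equiv1\pmod{2(q-1)}$,
$$E(A)\equiv\sum_{s=0}^{L-1}\frac{3^{sh}+3^{(s+1)h}}2\equiv\frac{1+3q^c}2+\sum_{0<s<L}3^{sh}\equiv E(D)+c\,\frac{q-1}2\pmod{q-1}.$$
The cycle $A+B$ is balanced, so $E(\Gamma)\equiv E(D)-E(A)$. Thus $\Gamma$ is balanced exactly when $c$ is even, that is, when $(h,L)=(\kappa,\ell)$.

*Their total value.* The edges of $A$ have values $b_0,\dots,b_{\ell-1}$, and the cycle has value $\eta(a)$. So $B$ has value $\eta(a)/(b_0\cdots b_{\ell-1})$. The graphs $B$ and $D$ meet only at the vertex $0$, so their values multiply.

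In $D$, a loop at $s\kappa$ has value $\lambda_s$, and a double edge from $s\kappa$ to $(s+1)\kappa$ has value $b_s^2/2=-b_s^2$. Consider the ways of covering the vertices $s\kappa,\dots,(\ell-1)\kappa$ exactly once by such pieces. Splitting according to the piece that covers $s\kappa$ shows that their total value satisfies (8), so it is $K_s$.

At $0$, the graph $D$ has either two loops, of value $\lambda^2/2=-\lambda^2$, or one loop and the double edge to $\kappa$, of value $-\lambda b_0^2$. Hence
$$W=\frac{\eta(a)}{b_0\cdots b_{\ell-1}}\big(-\lambda^2K_1-\lambda b_0^2K_2\big).$$
(For $\ell=1$ the second option does not occur, and $K_2=0$.) Since $\eta(a)^2=1$, the theorem follows. ∎

For $k=1$ we have $\ell=1$ and recover $g(\lambda)=-\mathrm{Tr}(\lambda^2/a)$. In general, expanding (8) gives $F_{\ell+1}$ trace terms, where $F_1=F_2=1,\dots$ are the Fibonacci numbers. This is the count found in [7]. The trinomials of [8] are the case $\ell=3$.

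**Corollary 4** ([8, Theorems 6 and 7], stated there for $t\ge2$). *Let $k=2t+1$ with $t\ge1$. If $n=3t+1$, then*
$$g(\lambda)=\mathrm{Tr}\left(-\frac{\lambda^{3^{2t+1}+3^{t+1}+2}}{a^{3^{2t+1}+3^{t+1}+1}}-\frac{\lambda^{3^{2t}+1}}{a^{-3^{2t}+3^t+1}}+\frac{\lambda^2}{a^{-3^{2t+1}+3^{t+1}+1}}\right).$$
*If $n=3t+2$, then*
$$g(\lambda)=\mathrm{Tr}\left(-\frac{\lambda^{2\cdot3^{2t+1}+3^{t+1}+1}}{a^{3^{2t+2}+3^{t+1}+1}}-\frac{\lambda^{3^{2t+2}+1}}{a^{3^{2t+2}-3^{t+1}+3}}+\frac{\lambda^2}{a^{-3^{2t+2}+3^{t+1}+3}}\right).$$

*Proof.* We have $3k=2n+1$ in the first case and $3k=2n-1$ in the second, so $\ell=3$ in both. Then $K_2=\lambda_2$ and $K_1=\lambda_1\lambda_2-b_1^2$, and Theorem 3 reads
$$g(\lambda)=\mathrm{Tr}\left(-\frac{\lambda^2\lambda_1\lambda_2}{b_0b_1b_2}-\frac{\lambda\lambda_2b_0}{b_1b_2}+\frac{\lambda^2b_1}{b_0b_2}\right).$$
Raising a term to a power $3^u$ does not change its trace.

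If $n=3t+1$, then $\kappa=k$ and
$$(\lambda_1,\lambda_2)=(\lambda^{3^{2t+1}},\lambda^{3^{t+1}}),\qquad(b_0,b_1,b_2)=(a,\,a^{3^{2t+1}},a^{3^{t+1}}).$$
Substitute, and raise the second term to the power $3^{2t}$.

If $n=3t+2$, then $\kappa=-k\equiv t+1\pmod n$ and
$$(\lambda_1,\lambda_2)=(\lambda^{3^{t+1}},\lambda^{3^{2t+2}}),\qquad(b_0,b_1,b_2)=(a^{3^{t+1}},a^{3^{2t+2}},a^3).$$
Substitute, and raise the first term to the power $3^{2t+1}$. ∎

## References

1. J. Ax, *Zeroes of polynomials over finite fields*, Amer. J. Math. 86 (1964).
2. R. S. Coulter and R. W. Matthews, *Planar functions and planes of Lenz–Barlotti class II*, Des. Codes Cryptogr. 10 (1997).
3. K. Feng and J. Luo, *Value distributions of exponential sums from perfect nonlinear functions and their applications*, IEEE Trans. Inform. Theory 53 (2007).
4. G. Gong, T. Helleseth, H. Hu and A. Kholosha, *On the dual of certain ternary weakly regular bent functions*, IEEE Trans. Inform. Theory 58 (2012).
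5. T. Helleseth, H. D. L. Hollmann, A. Kholosha, Z. Wang and Q. Xiang, *Proofs of two conjectures on ternary weakly regular bent functions*, IEEE Trans. Inform. Theory 55 (2009); arXiv:0803.2878.
6. X.-D. Hou, *$p$-ary and $q$-ary versions of certain results about bent functions and resilient functions*, Finite Fields Appl. 10 (2004).
7. H. Hu, X. Yang and S. Tang, *New classes of ternary bent functions from the Coulter–Matthews bent functions*, IEEE Trans. Inform. Theory 64 (2018); arXiv:1707.04783.
8. H. Hu, Q. Zhang and S. Shao, *On the dual of the Coulter–Matthews bent functions*, IEEE Trans. Inform. Theory 63 (2017); arXiv:1604.00515. Theorem numbers refer to the arXiv version.
9. C. Liu and D. Wan, *$T$-adic exponential sums over finite fields*, Algebra Number Theory 3 (2009).
10. J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.
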